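# Periodic fifth-order KdV equations in $L^2$ and $H^{1/11}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study real-valued solutions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ of
$$\partial_tu-\partial_x^5u+a_1u^2u_x+a_2u_xu_{xx}+a_3uu_{xxx}=0,\qquad u(0)=u_0,\tag{1.1}$$
with $a_j\in\mathbb R$. The equation is Hamiltonian and conserves the $L^2$ norm when $a_2=2a_3$. The coefficients $(-30,20,10)$ give the second equation of the KdV hierarchy.

**Previous results.** Kwak [Kw] proved local well-posedness in $H^s$ for $s\ge2$, and global well-posedness in $H^2$ for the hierarchy equation. For that equation, Kappeler and Molnar [KM] used integrability to prove global well-posedness for $s\ge0$ and ill-posedness for $s<0$.

For general coefficients, local well-posedness is known for:

- $s\ge1$, with uniqueness in $C_tH^1$ (Kato and Tsugawa [KT]);
- $s>35/64$ (McConnell [Mc]);
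- $s>1/2$, for mean-zero data (Shin [Sh, Theorem B.1]). This is the lowest regularity known to us.

For $a_2=2a_3$, global results are given in $H^2$ in [KT] and for $s\ge1$ in [Mc].

**The new result.** Put
$$\alpha=\tfrac12(a_2-2a_3),\qquad \kappa=-a_1-\tfrac15a_3^2,\qquad s_0=\begin{cases}0,&\alpha\kappa=0,\\ 1/11,&\alpha\kappa\ne0.\end{cases}$$

**Theorem 1.1.** Let $s\ge s_0$ and $R>0$, and let $\mathcal B=\{u_0\in H^s:\|u_0\|_{H^{s_0}}<R\}$.

1. There is $T=T(s,R)>0$ such that smooth data in $\mathcal B$ have smooth solutions on $[-T,T]$. The solution map extends uniquely to a continuous map $\mathcal B\to C([-T,T];H^s)$.
2. If $a_2=2a_3$, then $T$ can be taken arbitrarily large. Thus (1.1) is globally well-posed in $H^s$ for every $s\ge0$ and every $a_1$.
3. If exactly one of $\alpha,\kappa$ vanishes, the threshold $s=0$ is sharp. For $s<0$ and $T>0$, the solution map on smooth data is not continuous from $H^s$ to $C([0,T];\mathcal D')$.

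No restriction is placed on the mean. The theorem lowers the threshold from $1/2$ to at most $1/11$ for all coefficients, and extends the sharp $L^2$ theory of [KM] to non-integrable Hamiltonian equations. It also gives sharp local well-posedness in $L^2$ for the Sawada–Kotera equation $(-5,-5,-5)$ and the Kaup–Kupershmidt equation $(-20,-25,-10)$, both of which have $\kappa=0$. We do not claim that $1/11$ is optimal.

**Method.** Below $H^{1/2}$, cubic resonances shift the frequencies by an unbounded amount. Following Takaoka and Tsutsumi [TT], we put the initial shift into the Bourgain spaces. To control the variation of the shift in $L^2$, the rest of the nonlinearity must gain a full derivative. We obtain this gain from three ingredients:

- a normal form, in the spirit of [BIT, KT, Mc];
- a cancellation in the five-wave interaction on the whole near-resonant set (Lemma 4.2);
- a Strichartz estimate above $L^5$ with no derivative loss, valid for any convex dispersion relation (Proposition 2.1).

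The translation involving $\kappa$, and leading-order cancellations in the diagonal terms, appear in [KT, Mc]. Standard facts on Bourgain spaces can be found in [Ta]. All tori carry normalized measure.

## 2. A lossless estimate for convex sets

For the parabola, the following estimate was proved for all $p<6$ in [DFGGL]. Our dispersion relation depends on rough data, so we need a version that uses only convexity. The partition below is inspired by Cushman, Demeter and Wu [CDW], and the treatment of the square function by the high–low method of [GMW].

**Proposition 2.1.** Let $\xi_1,\dots,\xi_m\in\mathbb Z^2$ have strictly increasing first coordinates, and suppose the slopes of $\xi_{l+1}-\xi_l$ strictly increase. For $4<p<3+\sqrt5$,
$$\Big\|\sum c_le^{i\xi_l\cdot x}\Big\|_{L^p(\mathbb T^2)}\le C_p\|c\|_{\ell^2}.$$

*Proof.* Let $r$ be a large power of two. Write $A\lessapprox B$ if $A\le C_{\epsilon,p} r^\epsilon B$ for every $\epsilon>0$.

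*Step 1: half-planes.* Let $\ell$ be a linear form that does not vanish on $\mathbb Z^2\setminus\{0\}$, and let $H$ have multiplier $-i\operatorname{sgn}\ell(\xi)$. By Bochner's form of the M. Riesz theorem, $H$ is bounded on $L^q$, $1<q<\infty$, uniformly in $\ell$. For $r$ such operators we claim
$$\big\|(\textstyle\sum|H_iF_i|^2)^{1/2}\big\|_4\lesssim\log r\,\big\|(\sum|F_i|^2)^{1/2}\big\|_4.\tag{2.1}$$
Order the directions. The functions $H_{i+1}w-H_iw$ have disjoint spectra, so the Rademacher–Menshov inequality gives $\|\max_i|H_iw|\|_2\lesssim\log r\,\|w\|_2$.

For real mean-zero $F_i$, Cotlar's identity reads $(H_iF_i)^2=F_i^2+2H_i(F_iH_iF_i)$. Sum in $i$ and test against $w\in L^2$. If $A$ and $B$ are the norms on the left and right of (2.1), we obtain $A^2\lesssim B^2+AB\log r$, which proves (2.1). By modulation, the same bounds hold for projections onto half-planes $\{\ell_i(\xi-\zeta_i)>0\}$ with $\zeta_i\in\mathbb Z^2$.

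*Step 2: partition.* Let $\mathcal K<\infty$ be the best constant for the given set. Suppose that $\mathcal K\ge r$, and normalize $\|c\|_2=1$.

Greedily choose $1=m_0<m_1<\dots<m_{r'}=m$, with $r'\le r$, so that
$$f_i=\sum_{m_{i-1}<l<m_i}c_le^{i\xi_l\cdot x}\quad\text{satisfies}\quad\|f_i\|_2^2\le1/r.$$
Choose disjoint open convex cones $C_i$ in the right half-plane, with irrational boundary slopes, such that $C_i$ contains $\xi_{l+1}-\xi_l$ for $m_{i-1}\le l<m_i$. Then $f_i$ has spectrum in
$$T_i=(\xi_{m_{i-1}}+C_i)\cap(\xi_{m_i}-C_i).$$

*Step 3: an $L^4$ bound.* Let $F_i$ have spectrum in $T_i$. For a dyadic interval $I$ of indices put
$$F_I=\sum_{i\in I}F_i,\qquad g_I=\sum_{i\in I}|F_i|^2,\qquad h_I=|F_I|^2-g_I,\qquad g=\sum_i|F_i|^2.$$
If $I',I''$ are the halves of $I$, then $h_I=h_{I'}+h_{I''}+2\operatorname{Re}F_{I'}\overline{F_{I''}}$. All these terms have spectrum in $\pm\operatorname{conv}\bigcup_{i\in I}C_i$, and these sets are disjoint for disjoint $I$. In particular,
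$$\int|F_{I'}F_{I''}|^2=\int\big(g_{I'}g_{I''}+h_{I'}g_{I''}+g_{I'}h_{I''}\big).$$
Let $A$ be the maximum over dyadic levels of $(\sum_I\|h_I\|_2^2)^{1/2}$. Orthogonality within each level gives
$$A\lesssim\log r\,(\|g\|_2^2+A\|g\|_2)^{1/2}.$$
Hence $\|\sum F_i\|_4^2\lessapprox\|g\|_2$.

Together with (2.1), this shows that $(F_i)\mapsto\sum P_{T_i}F_i$ has norm $\lessapprox1$ from $L^4(\ell^2)$ to $L^4$. Its norm from $L^q(\ell^{q/2})$ to $L^q$ is at most $C_qr$. Interpolation with $q$ large gives
$$\big\|\textstyle\sum f_i\big\|_p\lessapprox r^{1-4/p}\|(f_i)\|_{L^p(\ell^{p/2})}.\tag{2.2}$$

*Step 4: conclusion.* By definition of $\mathcal K$, we have $\|(f_i)\|_{L^p(\ell^p)}\le r^{1/p-1/2}\mathcal K$. The functions $|f_i|^2-\|f_i\|_2^2$ have spectra in the disjoint sets $C_i\cup-C_i$. Interpolating the sum of the corresponding projections between $L^2$ and $L^q$ gives
$$\big\|\textstyle\sum|f_i|^2\big\|_{p/2}\lessapprox1+r^{1-4/p}\big(\sum\|f_i\|_p^p\big)^{2/p}\lesssim r^{-2/p}\mathcal K^2.$$
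Apply Hölder's inequality between $\ell^2$ and $\ell^p$, with weight $2/(p-2)$ on $\ell^2$, and insert the result in (2.2). The omitted frequencies $\xi_{m_i}$ contribute $O(\sqrt r)$, so
$$\mathcal K\lessapprox\sqrt r+r^{\frac{(p-2)(p-4)-4}{2p(p-2)}}\mathcal K.$$
The exponent is negative. For $r=r(p)$ large, this contradicts $\mathcal K\ge r$. ∎

## 3. The normal form

Write $u_n$ for Fourier coefficients, and $n_{12}=n_1+n_2$, etc. A symbol $M$ defines the operator
$$M(f_1,\dots,f_d)_n=\sum_{n_1+\dots+n_d=n}M(n_1,\dots,n_d)\prod_j(f_j)_{n_j},$$
where $n$ and all $n_j$ are nonzero. Put $n_0=-n$, and let $N=N_1\ge N_2\ge\cdots$ be the sizes of $n_0,\dots,n_d$. The two largest frequencies form the *top pair*. The symbol $\operatorname{Sym}$ denotes the average over permutations of the inputs.

Let $\mu$ be the mean of $u_0$ and let $\phi=u_0-\mu$. Set
$$\beta=a_3/10,\quad\gamma=-a_1/3,\quad c=a_3\mu,\quad\delta=-a_1\mu-3c\beta,$$
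so that $\kappa=3\gamma-20\beta^2$. Define
$$\omega(n)=n^5+cn^3,\qquad P(x,y)=5(x^2+xy+y^2)+3c,$$
$$q(x,y)=\beta P+\alpha xy+\delta,\qquad Q(x,y)=(x+y)q(x,y).$$
Write the solution of (1.1) as $\mu+u(t,x+X(t))$, where $\dot X=\kappa\|u\|_2^2-a_1\mu^2$ and $X(0)=0$. With $D=-i\partial_t-\omega(n)$, the equation becomes
$$Du=Q(u,u)+\gamma n\,(u^3)_n-\kappa\|u\|_2^2\,nu_n.\tag{3.1}$$

Let $P_3(x,y,z)=\frac52\big(x^2+y^2+z^2+(x+y+z)^2\big)+3c$. The phases $\omega(n)-\sum\omega(n_j)$ for two and three inputs are
$$\Phi_2=nn_1n_2P,\qquad\Phi_3=n_{12}n_{13}n_{23}P_3.$$

Let $\chi$ be a smooth radial cutoff at a large scale $\Lambda$, equal to $0$ on the ball of radius $\Lambda$ and to $1$ outside the ball of radius $2\Lambda$. Constants may depend on the coefficients, on $s$ and $R$, and on $\Lambda$ unless we say otherwise. Define
$$B(x,y)=\frac{\chi q}{xyP},\qquad\Gamma(x,y,z)=\frac{2\beta\chi}{3xy}\Big(\beta+\alpha\frac{xy+yz+zx}{P_3}\Big),\qquad G=\frac{\Gamma}{z(x+y+z)}.$$
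The symbols $B$ and $G$ are symmetric. We set them equal to zero when an argument, or the sum of the arguments, vanishes. Uniformly in $\Lambda$,
$$|B|\lesssim|n_1n_2|^{-1},\qquad|G|\lesssim|nn_1n_2n_3|^{-1}.\tag{3.2}$$

The new unknown is
$$v=\mathcal G(u):=u+B(u,u)+G(u,u,u),\qquad U:=u-v.$$
The cubic symbol in $nDv$, apart from the translation term, is
$$p=n(m-\Phi_3G),\qquad m=\gamma n+\operatorname{Sym}\big[2B(n_1,n_{23})Q(n_2,n_3)\big].$$

Let $e_j$ be the elementary symmetric polynomials in $n_1,n_2,n_3$. We have the identities
$$P(n_2,n_3)=P_3-5nn_1,\qquad n_2n_3=e_2-n_1n_{23},\qquad n_{12}n_{13}n_{23}=ne_2-e_3.$$
Outside a bounded set they give
$$\begin{aligned}p&=p_0+\operatorname{Sym}\big[\zeta(n,n_1)q(n_2,n_3)+2\beta\delta n/n_1\big],\\ p_0&=(\gamma-10\beta^2)n^2+\tfrac23\beta^2P_3+\tfrac23\alpha\beta(e_2-2n^2),\end{aligned}\tag{3.3}$$
where $\zeta(n,x)=2n[(n-x)B(x,n-x)-\beta/x]$.

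Note that $\zeta(n,n)=-2\beta$. If $x\ne n$ and the cutoff equals $1$, then
$$\zeta(n,x)=2n\,\frac{\alpha(n-x)+\delta/x}{P(x,n-x)}.$$
Thus $\zeta$ is bounded and $|p|\lesssim N^2$. For $|n|\ge4\Lambda$ and $n_{12}n_{13}n_{23}\ne0$,
$$p=p^\circ+O(N^2/|n|),\qquad p^\circ:=p_0+\operatorname{Sym}\frac{2\alpha nQ(n_2,n_3)}{P(n_1,n_{23})}.\tag{3.4}$$

Put $p^*=p\,1_{n_{12}n_{13}n_{23}\ne0}$. Then
$$p(u,u,u)_n=p^*(u,u,u)_n+n\sum_k\varrho(n,k)|u_k|^2u_n.$$
Here $\varrho(n,k)=3m(n,k,-k)$ for $k\ne\pm n$, and $\varrho(n,\pm n)=\frac32m(n,n,-n)$. The kernel $\varrho$ is real, odd in $n$ and even in $k$.

**Lemma 3.1.** We have $|\varrho(n,k)|\lesssim|n|$ uniformly in $\Lambda$. Moreover,
$$|\varrho(n,k)-\kappa n|\lesssim|k|,\qquad\lim_{k\to\infty}\varrho(n,k)=(\kappa+\tfrac45\alpha^2)n.$$

*Proof.* The case $k=\pm n$ is immediate. Otherwise
$$\varrho=3\gamma n+\frac2k\big[F(n,k)-F(n,-k)\big],\qquad F(n,k)=\frac{\chi q}{P}(k,n-k)\;q(n,-k).\tag{3.5}$$
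We have $F(n,-k)=F(-n,k)$ and $|\nabla^jF|\lesssim(|n|+|k|)^{2-j}$, uniformly in $\Lambda$. The bracket is therefore $O(|nk|)$, which gives the first bound.

For large arguments,
$$\partial_kF(n,0)=-5\beta^2n+O(1),\qquad\partial_nF(0,k)=-(5\beta^2-\alpha^2/5)k+O(1).$$
Taylor's formula gives the other two claims. ∎

Define $\rho_n(u)=\sum_k(\varrho(n,k)-\kappa n)|u_k|^2$ and the quartic symbols
$$\begin{aligned}W_1&=-3p^*(n_1,n_2,n_{34})B(n_3,n_4),&W_2&=3\Gamma(n_1,n_2,n_{34})q(n_3,n_4)1_{n_{34}\ne0},\\ W_3&=2\gamma n\,n_{234}B(n_1,n_{234}),&W_4&=-n\varrho(n,n_1)1_{n_{12}=0}B(n_3,n_4).\end{aligned}$$
Define also the quintic symbol $V=3\gamma\Gamma(n_1,n_2,n_{345})1_{n_{345}\ne0}$.

Since $\mathcal G$ commutes with translations, differentiating $v$ gives
$$Dv=\rho(u)v+n^{-1}\mathcal F,\tag{3.6}$$
where
$$\begin{aligned}\mathcal F={}&n\big((1-\chi)Q\big)(u,u)+p^*(u,u,u)+n\sum_k\varrho(n,k)|u_k|^2U_n\\&+(W_2+W_3)(u,u,u,u)+V(u,u,u,u,u).\end{aligned}\tag{3.7}$$
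More precisely, for any $u\in C_tH^{10}\cap C_t^1L^2$, the defect in (3.6) is $d\mathcal G(u)$ applied to the defect in (3.1).

## 4. The five-wave cancellation

Fix a small absolute constant $\varepsilon>0$. For $d\in\{4,5\}$, put $\Phi=n^5-\sum_{j\ge1}n_j^5$, and let $\ell$ be the sum of the top pair. Divide the frequency configurations into three symmetric sets:

- $\mathsf{NR}$, where $|\Phi|\ge\varepsilon^4N^4$;
- $\mathsf D$, where $|\Phi|<\varepsilon^4N^4$, $N_3\le\varepsilon N$ and $\ell=0$;
- $\mathsf R$, consisting of all the others.

The next lemma is a variant of the frequency decomposition in [Mc, §3].

**Lemma 4.1.** On $\mathsf{NR}$ we have $|\Phi|\gtrsim N^4N_3/N_4$. Off $\mathsf{NR}$ we have $N_3\sim N_4$. On $\mathsf R$,
$$N^4\lesssim N_4^4N_5,\qquad\text{and hence}\qquad N^2\lesssim N_3N_4N_5.\tag{4.1}$$
On the part of $\mathsf R$ where $N_3\le\varepsilon N$, we also have $N^4|\ell|\lesssim N_4^4N_5$. If $d=4$, no two frequencies sum to zero on $\mathsf R$.

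*Proof.* If $x+y+z=0$, then $x^5+y^5+z^5=\frac52xyz(x^2+y^2+z^2)$. Consequently $|\Phi|\sim N^4N_3$ when $N_3\gg N_4$, which gives the first two assertions.

If $N_3>\varepsilon N$, then (4.1) is trivial. Otherwise, on $\mathsf R$, the top pair contributes at least $N^4|\ell|\ge N^4$ to $\Phi$ in absolute value. The other frequencies contribute $O(N_3^4(|\ell|+N_5))$. Hence $N^4|\ell|\lesssim N_4^4N_5$.

Finally, suppose two of five frequencies sum to zero, and let $K$ be the largest size among the other three. Then $|\Phi|\ge K^4$, so the configuration lies in $\mathsf{NR}\cup\mathsf D$. ∎

**Lemma 4.2.** Let $W=\operatorname{Sym}(W_1+W_2+W_3+W_4)$. Then
$$|W|\lesssim1\ \text{ on }\mathsf D,\qquad|W|\lesssim1+|\alpha\kappa|N^2/N_4^2\ \text{ on }\mathsf R.$$

*Proof.* We may assume $N$ is large. If $L=\max(|x|,|y|)$ is large, $|k|\lesssim L$, and $xy(x+y)\ne0$, the definitions give
$$\Gamma(k,x,y)=\frac{2\beta}{3k}\,yB(x,y)+O\Big(\frac1{|x|L}\Big).\tag{4.2}$$
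Cases 1 and 2 below cover $\mathsf D$. They use only the conditions $\ell=0$ and $N_3\le\varepsilon N$.

*Case 1: the inputs are $n,x,y,z$, with $x+y+z=0$ and $N=|n|$.* Here $W_4$ does not contribute, and
$$\begin{aligned}2W=\sum_{\rm cyc}\big[&-p(y,z,n+x)B(n,x)+\Gamma(y,z,n+x)q(n,x)\\&+\Gamma(n,x,-x)q(y,z)+\gamma n(n-x)B(x,n-x)\big].\end{aligned}$$
Let $\lambda(y)=Q(n,y)/P(n,y)$, so that $|\lambda'|\lesssim1$ and $|\lambda''|\lesssim1/N$. We claim that the $i$-th cyclic sum equals $\sum_{\rm cyc}\beta f_i(y)/x+O(1)$, where
$$\begin{aligned}f_1&=-p^\circ(n,y,-y)/n,&f_2&=-\tfrac43\beta(5\beta+\alpha)n+\tfrac23\alpha\big(\lambda(y)+\lambda(-y)\big),\\ f_3&=\tfrac23\beta(5\beta-\alpha)y^2/n,&f_4&=\gamma n.\end{aligned}$$

For $i=1$, use (3.4), the bound $|\nabla p^\circ|\lesssim N$, and $B(n,x)=\beta/(nx)+O(N^{-2})$. The cases $i=3,4$ follow directly from the definitions.

For $i=2$, the identity $P_3(y,z,n+x)=P(n,x)-5yz$ shows that the summand is
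$$\tfrac23\beta^2\,\frac{q(n,x)}{yz}+\tfrac23\alpha\beta\Big(\frac1y+\frac1z\Big)\lambda(x)+O(1).$$
Now use $q(n,x)=q(n,0)+(5\beta+\alpha)nx+5\beta x^2$ and $\lambda(z)=\lambda(-y)+O(|x|)$, together with
$$\sum_{\rm cyc}\frac1{yz}=0,\qquad\sum_{\rm cyc}\frac x{yz}=-2\sum_{\rm cyc}\frac1x,\qquad\sum_{\rm cyc}\frac{x^2}{yz}=3.$$
This proves the claim.

Substitution in (3.3) and (3.4) gives
$$p^\circ(n,y,-y)=n(f_2+f_3+f_4)+2\beta^2c.\tag{4.3}$$
Hence $W=O(1)$.

*Case 2: the inputs are $M,-M,x,y$, with $N=|M|$ and $n=x+y$.* Put
$$\nu(y)=m(y,M,-M)-\gamma y=\tfrac23\sum_\pm B(\mp M,\pm M+y)Q(\pm M,y).$$
By (3.5), $\nu$ is odd and $|\nu'|\lesssim1$. Collecting the terms of $W$ gives
$$\begin{aligned}2W=\sum_\pm\sum_{x\leftrightarrow y}\big[&-p(\pm M+x,\mp M,y)B(\pm M,x)+\Gamma(x,\mp M,\pm M+y)q(\pm M,y)\big]\\&-n\nu(n)B(x,y)+O(1).\end{aligned}$$
The term containing $\nu(n)$ comes from $W_3$ and $W_4$.

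By (3.3), the function $h(t)=p(t+x/2,-t+x/2,y)$ is even, and $|h'(t)|\lesssim N$ near $\pm M$. Up to $O(1)$, the sum over $\pm$ of the terms containing $p$ is therefore
$$-\frac\beta{Mx}\big[h(M+x/2)-h(M-x/2)\big]=O(1).$$
For the remaining terms use (4.2) and $B(x,y)=\beta/(xy)+O((|x|+|y|)^{-2})$. This gives
$$2W=\beta\,\frac{\nu(y)-\nu(n)}x+\beta\,\frac{\nu(x)-\nu(n)}y+O(1)=O(1).$$

*Case 3: the part of $\mathsf R$ where $N_4\ge\varepsilon'N$.* Here $\varepsilon'>0$ is the small constant chosen in Case 4. If all inputs have size comparable to $N$, every term is $O(1)$.

Otherwise let $k=n_4$ satisfy $|k|\ll N$, and put $n'=n_{123}$. No pair of frequencies sums to zero. By (3.4), the bound $|\nabla p^\circ|\lesssim N$, and (4.2),
$$4W=\frac{2\beta}k\Big[m-p\sum_{j=1}^3\frac1{n_j}\Big]+O(1),$$
where $m$ and $p$ are evaluated at $(n_1,n_2,n_3)$. The term $m$ comes from $W_2+W_3$, and the other term from $W_1$.

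At this triple, $\Phi_3=\Phi+O(N^4|k|)=O(N^4|k|)$. Therefore
$$m-\frac p{n'}=\Phi_3G=O(|k|),\qquad\sum_{j=1}^3\frac1{n_j}-\frac1{n'}=\frac{n_{12}n_{13}n_{23}}{n'n_1n_2n_3}=O\Big(\frac{|k|}{N^2}\Big).$$
Again $W=O(1)$.

*Case 4: the part of $\mathsf R$ where $K:=N_4<\varepsilon'N$.* For $\varepsilon'$ small, Lemma 4.1 gives $N_5\ge10\Lambda$ and $|\ell|\ll N_5$. In particular, all cutoffs equal $1$.

Subtract $\ell$ from a top frequency and add it to the third largest frequency. This produces a *diagonal configuration*, of the type in Case 1 or Case 2, with comparable frequency sizes. At both configurations, the terms containing $\delta$ are $O(1+N^2/(K^2N_5))=O(1)$. We may therefore set $\delta=0$.

Let $W^\circ$ be the rational function obtained from $\operatorname{Sym}(W_1+W_2+W_3)$ by replacing $p^*$ with $p^\circ$ and dropping the restrictions $n_{34}\ne0$ and $n_{234}\ne0$. On $\mathsf R$ we have $W=W^\circ$.

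Along the segment joining the two configurations, the smallest frequency stays fixed. A term of $W^\circ$ whose denominators $P,P_3$ are $\gtrsim K^2$ has derivative $O(N^2/(K^2N_5))$ along this segment. It therefore changes by
$$O\big(|\ell|N^2/(K^2N_5)\big)=O(1).$$
The only other terms are multiples of $nQ(n_1,n_2)B(n_3,n_4)/P(n_{12},n_{34})$ with $|n|=N_5$, where the top pair is $\{n_1,n_2\}$ or $\{n_3,n_4\}$. Throughout the segment, these are $O(|\ell|N^2/(K^2N_5))$ and $O(K^2/N^2)$ respectively. It thus suffices to bound $W^\circ-W$ at the diagonal configuration.

Suppose that configuration is as in Case 2. Up to $O(1)$, the additional terms in $2W^\circ$ are
$$-p^\circ(n,M,-M)B(x,y)+\Gamma(x,y,0)q(M,-M)=-p(n,M,-M)B(x,y).$$
The equality uses $\Gamma(x,y,0)=\frac23\beta B(x,y)$ and $\zeta(n,n)=-2\beta$. The right side is exactly $2\operatorname{Sym}W_4$, so $W^\circ-W=O(1)$.

Suppose instead that it is as in Case 1. Then
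$$2(W^\circ-W)=-\sum_{\rm cyc}p^\circ(n,x,-x)B(y,z)+O(1).$$
By (4.3) and $\lambda(0)=\beta n$, we can write $p^\circ(n,x,-x)=\frac\kappa3n^2+h(x)$. Here $h$ is even, and $|h|+|xh'|\lesssim K^2$ for $|x|\lesssim K$.

Since $xh(x)$ is odd, $\sum_{\rm cyc}xh(x)=O(K^2N_5)$. The contribution of $h$ is thus $\beta(xyz)^{-1}\sum_{\rm cyc}xh(x)+O(1)=O(1)$. Also $\sum_{\rm cyc}B(y,z)=3\alpha/P(y,z)$. We conclude that
$$2(W^\circ-W)=-\alpha\kappa\,n^2/P(y,z)+O(1).\qquad∎$$

On $\mathsf R$ we have $N_4\ge N_5\gtrsim(N/N_4)^4$, so $\prod_jN_j\gtrsim(N/N_4)^{22}$. Lemma 4.2 therefore yields
$$|W|\lesssim\prod_{j=0}^4|n_j|^{s_0}\quad\text{on }\mathsf R\cup\mathsf D.\tag{4.4}$$
This is the only place where positive regularity is needed.

## 5. Function spaces and multilinear estimates

Put $\Omega(n)=\omega(n)+\rho_n(\phi)$ and $\sigma=\tau-\Omega(n)$. Functions on $\mathbb R\times\mathbb T$ have zero spatial mean, and $\hat f$ is the space-time Fourier transform. For a norm $E$, define the majorant norm
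$$\|f\|_{[E]}=\inf\{\|g\|_E:\hat g\ge|\hat f|\}.$$
Fix $b=0.495$ and set
$$\begin{aligned}\|f\|_{X^b}&=\|\langle\sigma\rangle^b\hat f\|_{\ell^2L^2},\qquad\|f\|_A=\|\hat f\|_{\ell^2_n(L^1_\tau\cap L^2_\tau)},\qquad S=[L^{5.1}\cap A],\\ \|f\|_Z&=\|f\|_A+\big\|\langle\sigma\rangle^{1/2}\min(\langle\sigma\rangle,|n|)^{1/2}\hat f\big\|_{\ell^2L^2},\\ \|f\|_Y&=\|f\|_S+\inf_{f=f'+f''}\Big(\big\||\sigma/n|^{1/2}f'\big\|_{L^2}+\|\sigma n^{-3}f''\|_{[L^2\cap L^{5/2}]}\Big),\\ \|f\|_{O}&=\|\langle\sigma\rangle^{-3/4}\hat f\|_{\ell^2L^1}+\big\||n|^{-1/2}\langle\sigma\rangle^{-1/2}f\big\|_{[L^{5/2}]}.\end{aligned}$$
Here functions of $\sigma$ and $n$ act as Fourier multipliers. We measure $v$ in $Z$, $u$ in $Y$, and the nonlinearity in $\mathcal N=X^{-b}+O$. All these norms are monotone in $|\hat f|$, so we may split frequency regions and bound symbols in absolute value.

By Lemma 3.1, the second difference of $\Omega$ is $20n^3+O(|n|)$. Proposition 2.1 therefore applies to the points $(n,\lfloor\Omega(n)\rfloor)$ for large positive $n$, and by symmetry for large negative $n$. The usual transfer principle gives $X^{b_1}\subset L^{5.2}$ for all $b_1>1/2$. Interpolation with $L^2$ gives
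$$X^b\subset L^{5.1},\qquad Z\subset Y\subset S,$$
with constants independent of $\Lambda$.

Consider between two and six functions $g_i$, each bounded in $L^{5.1}\cap A$, except that one of them may instead be bounded in $X^b$. We have $A\subset L^2_tL^2_x\cap L^\infty_tL^2_x$ and $X^b\subset L^2_tL^2_x\cap L^{200}_tL^2_x$. The Sobolev and Hölder inequalities then give the following.

**(H)** Let $j\in\{2,3,5\}$. If $|\partial_x|^{-1/2}$ is applied to all but at most $j$ of the $g_i$, their product is bounded in $L^1\cap L^{5/j}$. Also, $g_1|\partial_x|^{-1}(g_2g_3)$ is bounded in $L^2\cap L^{5/2}$, where the zero mode of $g_2g_3$ is omitted.

**Lemma 5.1.** Let $M$ be $B$ or $G$, and write $M(f)=M(f_1,\dots,f_d)$. Uniformly in $\Lambda$,
$$\Lambda\|M(f)\|_S+\|\partial_xM(f)\|_S\lesssim\prod\|f_i\|_S,\qquad\|\partial_x^2G(f)\|_S\lesssim\prod\|f_i\|_S,\tag{5.1}$$
$$\|M(f)\|_Y\lesssim\prod\|f_i\|_S+\Lambda^{-1/4}\sum_j\|f_j\|_Y\prod_{i\ne j}\|f_i\|_S.\tag{5.2}$$
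The bounds (5.1) also hold with $L^2(\mathbb T)$ in place of $S$.

*Proof.* If $g\in A$ and $\theta>1/2$, then $|n|^{-\theta}\hat g\in\ell^1L^1$. Multiplication by such a function preserves $L^{5.1}\cap A$. So (5.1) follows from (3.2), and the fixed-time proof is the same.

For (5.2), note that $|\sigma-\sum\sigma_j|\lesssim N^4N_3$. First suppose $|\sigma|\le C_0N^4N_3$, with $C_0$ large.

- For $B$ with $|n|\sim N$, we have $|\sigma n^{-3}B|\lesssim1$.
- For $B$ with $|n|\ll N$, we have $|\sigma/n|^{1/2}|B|\lesssim1$.
- For $G$, we have $|\sigma|^{1/2}|G|\lesssim N_3^{-1/2}$.

In each case (H) with $j=2$ applies.

Now suppose $|\sigma|>C_0N^4N_3$. Then some $|\sigma_j|\gtrsim|\sigma|\gtrsim n_j^4$. In this range, $|\sigma_j|^{1/2}|n_j|^{-1}\hat f_j$ has $L^2$ norm $\lesssim\|f_j\|_Y$. The remaining factor in $|\sigma/n|^{1/2}|M|$ is at most a constant times
$$|n|^{-1/2}\prod_{i\ne0,j}|n_i|^{-1}\lesssim\Lambda^{-1/4}\prod_{i\ne0,j}|n_i|^{-3/4}.$$
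Young's inequality finishes the proof. ∎

**Lemma 5.2.** Let $M$ be a $d$-linear symbol.

**(a)** Suppose $2\le d\le4$ and $|M|\lesssim1$, or $d=5$ and $|M|\lesssim N_6^{-1/2}$. Then $M:S^d\to X^{-b}$ is bounded.

**(b)** Suppose $d\in\{4,5\}$, $M$ is supported in $\mathsf{NR}$, and $|M|\lesssim N^2/\prod_{i\ge4}N_i$. Then $M:Z^d\to\mathcal N$ is bounded. The space $Z$ may be replaced by $Y$ in every slot $j$ for which
$$|M|\lesssim\frac{N_3}{|n_j|}\,\frac{N^2}{\prod_{i\ge4}N_i}.\tag{5.3}$$

**(c)** The operator $p^*:Z^3\to\mathcal N$ is bounded.

*Proof.* Part (a) follows by duality from (H) with $j=5$. It also handles bounded $N$ in (b) and (c), so we assume $N$ is large.

(b) We have $\sigma-\sum\sigma_j=-\Phi+O(N^3)$. Lemma 4.1 gives
$$|\Phi|^{-1/2}|M|\lesssim\prod_{i\ge3}N_i^{-1/2},\qquad|\Phi|^{-3/4}|M|\lesssim\prod_{i\ge2}N_i^{-2/3}.\tag{5.4}$$
If all $|\sigma_j|\ll|\Phi|$, then $|\sigma|\sim|\Phi|$. This part lies in $O$, by (5.4), (H) and Young's inequality.

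Otherwise some $|\sigma_j|\gtrsim|\Phi|$, and we test against a function in $X^b$. If $f_j\in Z$, put $|\sigma_j|^{1/2}f_j$ in $L^2$. The product of the other factors is in $L^2$ by (5.4) and (H).

If $f_j=f_j'+f_j''\in Y$, let $K_1\ge\dots\ge K_d$ be the sizes of the frequencies other than $n_j$. The two hypotheses on $M$ give
$$\frac{|M||n_j|^{1/2}}{|\Phi|^{1/2}}\lesssim\frac{\min(|n_j|,N_3)^{1/2}}{\prod_{i\ge3}N_i^{1/2}}=\prod_{i\ge3}K_i^{-1/2},$$
$$\frac{|M||n_j|^3}{|\Phi|}\lesssim\frac{n_j^2}{N^2\prod_{i\ge5}N_i}\le\prod_{i\ge4}K_i^{-1}.$$
By (H), we can pair $L^2$ with $L^2$ for $f_j'$, and $L^{5/2}$ with $L^{5/3}$ for $f_j''$.

(c) Let $\ell_1\ge\ell_2\ge\ell_3\ge1$ be the sizes of $n_{12},n_{13},n_{23}$. Then $\ell_1\sim N$ and $|\Phi_3|\sim N^3\ell_2\ell_3$, while $\sigma-\sum\sigma_j=-\Phi_3+O(N)$. We claim that for each $j\in\{0,1,2,3\}$,
$$\frac{N^2}{|n_j\Phi_3|^{1/2}}\lesssim\ell_3^{-1}+\sum_{i\ne j}|n_i|^{-1/2}.\tag{5.5}$$
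This is clear if $|n_j|\sim N$. Otherwise $\ell_2\sim N$, and the left side is comparable to $(|n_j|\ell_3)^{-1/2}$. Since $\ell_3=|n_j+n_i|$ for some $i\ne j$, we have $|n_i|\le2|n_j|\ell_3$, which proves (5.5).

Note that $\ell_3$ is also the size of the sum of two frequencies other than $n_j$. So if an input has $|\sigma_j|\gtrsim|\Phi_3|$, then (5.5), the $Z$ norm and (H) give a bound in $X^{-b}$.

Otherwise $|\sigma|\sim|\Phi_3|$, and (5.5) with $j=0$ controls the second part of the $O$ norm. The first part follows from $N^2|\Phi_3|^{-3/4}\lesssim\ell_3^{-3/2}$, because a product of two elements of $A$ has Fourier transform in $\ell^\infty L^1$. ∎

## 6. The remainder

**Proposition 6.1.** For $u\in H^{10}$ and $v=\mathcal G(u)$, the expression (3.7) can be written as
$$\mathcal F=\mathcal F_1(u,v)+\mathcal F_2(u),\qquad\mathcal F_2(u)=(W1_{\mathsf R\cup\mathsf D})(u,u,u,u).$$
Here $\mathcal F_1$ is a finite sum of multilinear operators that are bounded into $\mathcal N$ when the $u$-slots are measured in $Y$ and the $v$-slots in $Z$. All symbols are real, even, continuous in $\mu$, and independent of $\phi$.

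*Proof.* We refer to the parts of Lemma 5.2 as (a), (b) and (c). Recall that $U=-B(u,u)-G(u,u,u)$. By (5.1), both $\partial_xU$ and $\partial_x^2G(u,u,u)$ may be used as inputs in (a).

*Step 1: the simple terms.* The first and last terms of (3.7) satisfy (a). So does the $G$ part of the third term. Its $B$ part is $W_4(u,u,u,u)$. Both $W_3$ and $W_4$ are $O(N/N_5)$, so on $\mathsf{NR}$ they satisfy (b) with all inputs in $Y$.

*Step 2: the cubic term.* The term $p^*(v,v,v)$ is covered by (c). At each frequency triple, order the inputs by size, breaking ties by index. Telescope $p^*(u,u,u)-p^*(v,v,v)$ so that one slot carries $U$, the larger slots carry $v$, and the smaller slots carry $u$. Then expand $U$.

By (3.2), the resulting symbols are $O(N^2/\prod_{i\ge4}N_i)$. Condition (5.3) needs checking only for a top input when $N_3\ll N$. If a top frequency lies inside $U$, the symbol is $O(N/\prod_{i\ge5}N_i)$, and (5.3) holds in every slot. If not, the top inputs carry $v$. Thus (b) applies on $\mathsf{NR}$.

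Next consider the terms containing $G(n_3,n_4,n_5)$, off $\mathsf{NR}$. Let $M_1\ge\dots\ge M_4$ be the sizes of $n_3,n_4,n_5,n_{345}$. We claim that $N^4\lesssim M_1^4M_3$.

This is trivial if $M_1\gtrsim N$. Otherwise the outer triple $(n_1,n_2,n_{345})$ is nonresonant and has $|n_{345}|\ll N$, so its quintic phase has size $\gtrsim N^4$. Since $|\Phi|<\varepsilon^4N^4$, the phase of $(n_3,n_4,n_5)$ also has size $\gtrsim N^4$. That phase is $O(M_1^4M_3)$, which proves the claim.

The symbol is therefore $\lesssim N^2/(M_1^2M_3)\lesssim M_3^{-1/2}\le N_6^{-1/2}$, and (a) applies. What remains from this step is $W_1$ on $\mathsf R\cup\mathsf D$, with $v$ in some of the first two slots.

*Step 3: the term $W_2$.* We have $|W_2|\lesssim N^2/|n_1n_2|$. Condition (5.3) holds in every slot outside the regions
$$E_1=\{|n_1|,|n_2|,|n_4|\le\varepsilon|n|\},\qquad E_2=\{|n|,|n_1|,|n_2|\le2\varepsilon\min(|n_3|,|n_4|)\},$$
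and the mirror image of $E_1$ under $n_3\leftrightarrow n_4$, which is treated like $E_1$.

On $E_1$,
$$W_2=\frac{10\beta^3n^2}{n_1n_2}+O\Big(\frac{NN_3}{N_4N_5}\Big).$$
The error satisfies (5.3). In the main term, substitute $u=v+U$ in slot 3. On $E_2$, substitute
$$u_{n_3}u_{n_4}=v_{n_3}v_{n_4}+U_{n_3}u_{n_4}+u_{n_3}U_{n_4}-U_{n_3}U_{n_4}.$$
The terms containing $v$ satisfy (b) on $\mathsf{NR}$. The terms containing $G$, or two factors $U$, satisfy (a).

By symmetry, it remains to treat the terms with $B(k,k')$ in slot 3, where $n_3=k+k'$ and $|k|\ge|k'|$. Their symbols are $O(N/|n_1n_2k'|)$. They satisfy (b) on $\mathsf{NR}$ with all inputs in $Y$, and (a) on $\mathsf R$ by (4.1). On $\mathsf D$, the frequency $k$ belongs to the top pair, and $k+k'\ne0$. There are two cases.

- In $E_1$ we must have $k=n$, so $n_1+n_2+n_4+k'=0$. The symbol is $Cn/(n_1n_2k')+O(|n_1n_2|^{-1})$. Its main term vanishes on symmetrizing in $n_1,n_2,n_4,k'$.
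- In $E_2$ we must have $k=-n_4$. The symbol is $C\,\Gamma(n_1,n_2,k')k/k'+O(|n_1n_2|^{-1})$. Its main term vanishes on symmetrizing in $k$ and $n_4$.

In both cases the summation region has the required symmetry, because for the given top pair the conditions defining $\mathsf D$ imply those defining $E_i$. The errors satisfy (a).

*Step 4: the near-resonant quartic terms.* We are left with $W_1+\dots+W_4$ on $\mathsf R\cup\mathsf D$, with $v$ in some slots. Replace each $v$ by $u-U$. The terms containing only $u$ add up to $\mathcal F_2$. In the other terms, regard $\partial_xU$ as an input.

On $\mathsf R$, the resulting symbols are $O(N^2/|n_in_jn_l|)$ with three distinct indices. They are bounded by (4.1), so (a) applies.

On $\mathsf D$, the main term on $E_1$ vanishes by symmetrization in $n_1,n_2,n_4$, whatever function occupies slot 3. The term on $E_2$ vanishes because of the restriction $n_{34}\ne0$. For $W_1$, the supports of $p^*$ and $B$ force exactly one member of the top pair to lie in $\{n_3,n_4\}$. Thus $|W_1|\lesssim N$ and $|n_{34}|\sim N$. Every $v$-slot then has frequency $\sim N$, and (a) applies again. ∎

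**Weights.** Let $a(n)=|n|^{s_0}w(|n|)$, where $w\ge1$ is nondecreasing and $w(2x)\le2^{s+10}w(x)$. Write $\|f\|_{E_a}=\|af\|_E$. Since $a(n)\lesssim\prod_{j\ge1}a(n_j)$, Lemmas 5.1 and 5.2 and Proposition 6.1 hold in the weighted spaces, uniformly in $w$. By (4.4) and Lemma 5.2(a),
$$|n|^{-2s_0}W1_{\mathsf R\cup\mathsf D}:S_a^4\to X_a^{-b}\quad\text{is bounded.}\tag{6.1}$$

## 7. Proof of Theorem 1.1

Let $\eta$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\eta_T(t)=\eta(t/T)$ for $T\le1/2$. Define
$$\|r\|_{\mathcal R}=\big\||n|^{1-2s_0}a\hat r\big\|_{\ell^2L^1}+\big\||n|^{1/2}a\langle\tau\rangle^{1/2}\hat r\big\|_{\ell^2L^2},$$
$$(I_TF)_n(t)=\frac{i\eta(t)}n\int_0^t\eta_T(t')e^{-it'\Omega(n)}F_n(t')\,dt'.$$

**Lemma 7.1.** There is $\vartheta>0$ such that
$$\|I_TF\|_{\mathcal R}\lesssim T^\vartheta\min\big(\|F\|_{\mathcal N_a},\ \||n|^{-2s_0}F\|_{X^{-b}_a}\big).$$

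*Proof.* For $g=\eta\int_0^tf$, the standard Duhamel estimates are
$$\|\hat g\|_{L^1}\lesssim\|\langle\tau\rangle^{-1}\hat f\|_{L^1},\qquad\|g\|_{H^{1/2}}\lesssim\|f\|_{H^{-1/2}}+\|\langle\tau\rangle^{-1}\hat f\|_{L^1}.$$
For $b<b'<1/2$ we also have $\|\eta_Tf\|_{H^{-b'}}\lesssim T^{b'-b}\|f\|_{H^{-b}}$. Since $2s_0\le1/2$, these prove the bounds involving $X^{-b}$.

Now let $F\in O$; the weight $a$ plays no role. Since $|\hat\eta_T(\tau)|\lesssim T^{1/8}\langle\tau\rangle^{-7/8}$,
$$\int\langle\sigma'\rangle^{-1}|\hat\eta_T(\sigma'-\sigma)|\,d\sigma'\lesssim T^{1/8}\langle\sigma\rangle^{-3/4}.$$
This controls the $L^1$ terms.

It remains to bound $|n|^{-1/2}\eta_TF$ in $X^{-1/2}$. Let $\sigma'$ be the output modulation. Where $\langle\sigma\rangle\le2\langle\sigma'\rangle$, use Hölder's inequality, the $[L^{5/2}]$ norm, and $\|\hat\eta_T\|_{L^{10/9}}\lesssim T^{1/10}$. On the complementary region,
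$$\|\langle\sigma'\rangle^{-1/2}\hat\eta_T(\sigma'-\sigma)\|_{L^2_{\sigma'}}\lesssim T^{1/8}\langle\sigma\rangle^{-3/4},$$
and Minkowski's inequality applies. ∎

**Inverting the normal form.** Given $u_0\in\mathcal B$, take $w(x)=(1+x/L)^{s-s_0}$ with $L$ so large that $\|a\phi\|_{\ell^2}<R$. Let $R'$ be a large multiple of $R+1$, and then fix $\Lambda=\Lambda(s,R)$ large.

By the fixed-time form of (5.1), the maps $\mathcal G-I$ and $d\mathcal G-I$ are small on the relevant balls of $L^2$ and of weighted $L^2$. So $\mathcal G$ and $d\mathcal G$ are invertible there.

Now let $\|v\|_{Z_a}\le R'$. By Lemma 5.1, the iteration
$$u\mapsto v-B(u,u)-G(u,u,u)$$
stays bounded first in $S_a$ and then in $Y_a$. It is a contraction for the norm $\|\cdot\|_{S_a}+\epsilon_1\|\cdot\|_{Y_a}$ with $\epsilon_1$ small. Thus $v\mapsto u=\mathcal G^{-1}(v)$ is Lipschitz from this ball into $Y_a$, and it is a uniform limit of polynomial maps.

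**The fixed point.** Consider pairs $(r,J)$ satisfying
$$r_{-n}=\overline{r_n},\quad r(0)=0,\quad\|r\|_{\mathcal R}\le1,\qquad J\in C([-1,1];\ell^1)\text{ real},\quad\|J\|\le M_0.$$
Given such a pair, define successively
$$\theta_n=\eta_T\sum_k\frac{\varrho(n,k)-\kappa n}{|k|}J_k,\qquad\dot y_n=i\theta_n(y_n+r_n),\quad y(0)=\mathcal G(\phi),$$
$$v=e^{it\Omega}(\eta y+r),\qquad u=\mathcal G^{-1}(v),$$
$$r'=I_T\big(\mathcal F_1(u,v)+\mathcal F_2(u)\big),\qquad J'_k(t)=|k|\big(|u_k(t)|^2-|\phi_k|^2\big).$$
We show that $(r,J)\mapsto(r',J')$ is a contraction.

By Lemma 3.1, $\theta$ is real and $|\theta_n|\lesssim M_0$. Hence $\|a\dot y\|_{\ell^2L^2}\le C_{M_0}T^{1/2}$, and $\|v\|_{Z_a}\le R'$ for $T$ small. Write $\Delta$ for differences between two pairs. The equation for $y$ gives
$$\|\Delta u\|_{Y_a}+\|\Delta v\|_{Z_a}\le C_{M_0}\big(\|\Delta r\|_{\mathcal R}+T^{1/2}\|\Delta J\|\big).$$
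Proposition 6.1, (6.1) and Lemma 7.1 then give
$$\|r'\|_{\mathcal R}\le CT^\vartheta,\qquad\|\Delta r'\|_{\mathcal R}\le C_{M_0}T^\vartheta\big(\|\Delta r\|_{\mathcal R}+\|\Delta J\|\big).$$

For $|t|\le1$ we have
$$\frac{J'_k}{|k|}=\Big[|u_k|^2-|v_k|^2\Big]_0^t+\big(|y_k+r_k|^2-|y_k|^2\big)-2\int_0^t\theta_k\operatorname{Im}(r_k\overline{y_k})\,dt'.$$
At fixed time, $u-v$ is bounded in $H^1$ by (5.1), $r$ is bounded in $H^{1-s_0}$, and $y$ is bounded in $H^{s_0}$. The Cauchy–Schwarz inequality yields
$$\|J'\|\le C+C_{M_0}T,\qquad\|\Delta J'\|\le C_{M_0}\big(\|\Delta r\|_{\mathcal R}+T^{1/2}\|\Delta J\|\big),$$
where $C$ does not depend on $M_0$.

Choose $M_0=2C$, then $\epsilon_2$ small, and finally $T=T(s,R)$ small. The map is then a contraction for the norm $\|r\|_{\mathcal R}+\epsilon_2\|J\|$. At its fixed point, $\Omega+\theta=\omega+\rho(u(t))$ for $|t|\le T$. So $v$ solves (3.6) on $[-T,T]$, with $\mathcal F=\mathcal F_1+\mathcal F_2$.

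**Smooth data.** If $\phi$ is smooth, we may multiply $w$ by $(1+x/L')^{10}$, with $L'$ large, without changing $\Lambda$, $T$ or the fixed point. Then $u\in C_tH^{10}\cap C^1_tL^2$. Since $d\mathcal G(u)$ is invertible, (3.6) implies (3.1).

We therefore obtain a solution of (1.1), and it is the only one in $C_tH^1$ by [KT, Theorem 1.1]. Its $H^{s_0}$ norm is bounded on $[-T,T]$. Applying the construction with larger $s$ on successive subintervals shows that the solution is smooth.

**Continuity.** Let $u_0^{(j)}\to u_0$ in $H^s$. For large $j$, the same weight and the same set of pairs $(r,J)$ can be used, and the contraction constant is uniform. It therefore suffices to show that $(r',J')$ depends continuously on $(\mu,\phi)$ for each fixed $(r,J)$.

Each $\Omega(n)$, each $\theta_n$, and each value of each symbol is continuous in $(\mu,\phi)$. By dominated convergence, $z=\eta y+r$ is continuous in the space $Z_a$ defined with $\Omega=0$.

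The map $z\mapsto r'$ is Lipschitz, uniformly in the parameters. It is uniformly approximated by replacing $\mathcal G^{-1}$ with a polynomial iterate. We may thus assume that $z$ has finitely many spatial modes and that $u$ is a polynomial in $v$. Then $r'$ is a finite sum of terms, each continuous in the parameters. Continuity of $J'$ follows from its displayed decomposition and the fixed-time bounds (5.1).

Hence $u$ depends continuously on $u_0$ in $C([-T,T];H^s)$. Restoring the mean and the translation $X(t)$ preserves this continuity. Smooth data are dense in $\mathcal B$, so the extension is unique. This proves part 1.

**Global solutions.** Smooth solutions of (1.1) satisfy
$$\frac12\frac d{dt}\int u^2=-(a_2-2a_3)\int uu_xu_{xx}.$$
If $a_2=2a_3$, the $L^2$ norm is conserved, and by continuity this holds for all our solutions. In this case $s_0=0$, so part 1 can be iterated with a fixed time step. This proves part 2.

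**Sharpness.** Suppose exactly one of $\alpha,\kappa$ vanishes. Then $\kappa_\infty:=\kappa+\frac45\alpha^2\ne0$, and $\kappa\|u(t)\|_2^2$ is constant in time.

Take mean-zero data in a fixed ball of $L^2$. The construction gives $u_n-v_n=O(1/|n|)$, $r_n=O(1/|n|)$ and $y_n(t)=\phi_n+O(|t|+1/|n|)$. So for $|t|\le T$, the $n$-th Fourier coefficient of the solution of (1.1) is
$$\exp\Big(it\Big[n^5+\sum_k\varrho(n,k)|\phi_k|^2\Big]\Big)\phi_n+O\big(|t|+1/|n|\big),$$
uniformly on the ball.

Fix a large $n$, and compare the data
$$\phi=2\cos nx,\qquad\phi^{(M)}=\phi+2\cos Mx.$$
For every $s<0$, $\phi^{(M)}\to\phi$ in $H^s$ as $M\to\infty$. By Lemma 3.1, the two phases differ by $2t\varrho(n,M)$, which tends to $2t\kappa_\infty n$.

At time $t=\pi/(2|\kappa_\infty|n)$, the $n$-th coefficients of the two solutions therefore differ by at least $1$ for all large $M$. This time can be made arbitrarily small by the choice of $n$. This proves part 3. ∎
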